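\documentclass[reqno]{amsart}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{notation}[lemma]{Notation}

\newcommand{\p}{\mathbb{P}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\ls}{{\mathcal L}}
\newcommand{\cre}{\operatorname{Cr}}

\begin{document}

\title[Virtual dimension and Cremona transformations]
{On the virtual dimension of Cremona transforms in $\p^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laface and Ugaglia computed how a cubic Cremona transformation
changes the virtual dimension of a linear system of $\p^3$ with
assigned multiple points. We prove their formula by a single
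substitution in the identity saying that the fourth difference of a
cubic polynomial is zero.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\ls$ be the linear system of surfaces of degree $d$ in $\p^3$
with multiplicities at least $m_1,\ldots,m_r$ at $r$ general points.
Its {\em virtual dimension} $v(\ls)$ is found by counting parameters
as if all the conditions were independent. A cubic Cremona
transformation based at four of the points turns $\ls$ into a system
$\cre(\ls)$ of the same kind. In the plane the analogous operation
preserves the virtual dimension (see~\cite{cm}), but in space it
need not.

The main result of Laface and Ugaglia in~\cite{lu} is a formula for
$v(\cre(\ls))-v(\ls)$, together with the consequence that this number
is non-negative when the degree drops
\cite[Proposition~2.3 and Corollary~2.4]{lu}. It underlies their
conjecture on special systems of $\p^3$, which we do not discuss
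here. They give two proofs. In the first one, the effective
dimensions of two systems through four points are computed by
counting lattice points, and then compared by means of a bijection
between monomials. In the second one \cite[Remark~3.4]{lu}, the map
is resolved by blowing up four points and six lines, and
Riemann-Roch is applied on the exceptional quadrics. The formula is
quoted from~\cite{lu} in~\cite{dl,lu2}. A comparison of effective
dimensions is used again in $\p^n$ by Brambilla, Dumitrescu and
Postinghel~\cite{bdp2}; see also \cite[Proposition~8.5]{bdps} for a
related invariance statement. One can also view the map as a flop of
six curves and combine Riemann-Roch with the known change of the
cubic form and of $c_2$ (see~\cite[\S 7]{fr}).

In this note we prove the formula (Proposition~\ref{main}) and its
consequence (Corollary~\ref{monotone}) without computing or comparing
effective dimensions, without blowing up, and without expanding any
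polynomial. The fourth difference of $b(x)=\binom{x+1}{3}$ is a
vanishing sum of $16=5+6+5$ terms. For a suitable choice of the four
steps, the first five terms give $v(\ls)$, the last five give
$-v(\cre(\ls))$, and the six in the middle are the correction found
by Laface and Ugaglia. The vanishing of higher differences of a
polynomial is classical, and our steps are the numbers $d+1-m_i$
which already occur in the inclusion-exclusion count of~\cite{lu}.
What we add is the identification of the last five terms. In a count
of lattice points they correspond to empty sets and are discarded;
read as values of a polynomial, they are the transformed system.

Section~$1$ sets up the notation, and Section~$2$ contains the whole
proof. The rest is not needed for it: Section~$3$ gives a factorized
form of the formula and its version in $\p^n$, and Section~$4$
revisits two examples from~\cite{lu}.

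\section{Preliminaries}

We work over an algebraically closed field, with homogeneous
coordinates $x_1,\ldots,x_4$ on $\p^3$. The points $p_1,\ldots,p_4$
are the coordinate points and $p_5,\ldots,p_r$ lie on no coordinate
plane. For integers $d,m_1,\ldots,m_r$, the symbol
$\ls=\ls_3(d,m_1,\ldots,m_r)$ stands for the system of surfaces of
degree $d$ with multiplicity at least $m_i$ at $p_i$. Repeated
multiplicities are written with exponents.

\begin{notation}
Throughout the note
\[
b(x)=\binom{x+1}{3}=\frac{x^3-x}{6}.
\]
This polynomial is odd and vanishes at $0$ and $\pm1$. It is
non-decreasing on $\z$, because $b(x+1)-b(x)=x(x+1)/2\geq 0$ for
every integer $x$. Given $\ls$, we put
\[
k=2d-\sum_{i=1}^4m_i,\qquad t_{ij}=m_i+m_j-d.
\]
Sums over pairs of indices always range over $1\leq i<j\leq 4$.
\end{notation}

\begin{defi}
The {\em virtual dimension} and the {\em Cremona transform} of $\ls$
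are
\begin{align}
v(\ls)&=b(d+2)-\sum_{i=1}^r b(m_i+1)-1,\label{virtual}\\
\cre(\ls)&=\ls_3(d+k,m_1+k,\ldots,m_4+k,m_5,\ldots,m_r).\label{transform}
\end{align}
\end{defi}

For non-negative degree and multiplicities, \eqref{virtual} is the
usual number $\binom{d+3}{3}-\sum\binom{m_i+2}{3}-1$.

\begin{remark}\label{geometry}
It is well known that~\eqref{transform} is the image of $\ls$ under
the map $x_i\mapsto x_i^{-1}$, the points $p_5,\ldots,p_r$ being
replaced by their images. Our proof uses only the numbers
in~\eqref{transform}, but for completeness we recall the reason,
following \cite[Proposition~2.1]{lu}. A form $F$ of degree $d$ has
multiplicity at least $m_i$ at the coordinate point $p_i$ exactly
when its degree in $x_i$ is at most $d-m_i$. If this holds for
$i=1,\ldots,4$, then
\[
F^*=x_1^{d-m_1}\cdots x_4^{d-m_4}\,F(x_1^{-1},\ldots,x_4^{-1})
\]
is a form of degree $d+k$ whose degree in $x_i$ is at most
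$d-m_i=(d+k)-(m_i+k)$. The other multiplicities are preserved,
because the map is an automorphism of the complement of the
coordinate planes. The same rule applied to $\cre(\ls)$ inverts
$F\mapsto F^*$.
\end{remark}

\section{Cubic Cremona transformations and finite differences}

The only tool is the following classical fact.

\begin{lemma}\label{difference}
For all integers $x,a_1,\ldots,a_4$,
\[
\sum_{I\subseteq\{1,2,3,4\}}(-1)^{|I|}\,
b\Bigl(x-\sum_{i\in I}a_i\Bigr)=0.
\]
\end{lemma}
\begin{proof}
The sum is obtained from $b$ by applying successively the four
operators $P(x)\mapsto P(x)-P(x-a_i)$. Each of them kills the
constants and lowers the degree of any other polynomial, and $b$ has
degree $3$.
\end{proof}

\begin{propo}[Laface-Ugaglia]\label{main}
For every $\ls=\ls_3(d,m_1,\ldots,m_r)$ we have
\begin{equation}\label{formula}
v(\cre(\ls))-v(\ls)=\sum_{i<j}b(t_{ij})
=\sum_{t_{ij}\geq 2}\binom{1+t_{ij}}{3}
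-\sum_{t_{ij}\leq -2}\binom{1-t_{ij}}{3}.
\end{equation}
\end{propo}
\begin{proof}
Take $x=d+2$ and $a_i=d+1-m_i$ in Lemma~\ref{difference}. Since
$m_1+\cdots+m_4=2d-k$, the arguments of $b$ are as follows:
\[
\begin{array}{c|c|c|c|c}
I=\emptyset & \{i\} & \{i,j\} & \{1,2,3,4\}\setminus\{i\} &
\{1,2,3,4\}\\
\hline
d+2 & m_i+1 & t_{ij} & -(m_i+k+1) & -(d+k+2)
\end{array}
\]
As $b$ is odd, the lemma reads
\[
b(d+2)-\sum_{i=1}^4b(m_i+1)+\sum_{i<j}b(t_{ij})
=b(d+k+2)-\sum_{i=1}^4b(m_i+k+1).
\]
Subtracting $1+\sum_{i\geq5}b(m_i+1)$ from both sides gives the first
equality. The second holds because $b(t)=0$ for $t=0,\pm1$ and
$b(t)=-b(-t)$.
\end{proof}

\begin{coro}[Laface-Ugaglia]\label{monotone}
If $\cre(\ls)$ has lower degree than $\ls$, that is if $k<0$, then
$v(\cre(\ls))\geq v(\ls)$.
\end{coro}
\begin{proof}
We have $t_{12}+t_{34}=-k>0$, so
$b(t_{12})\geq b(-t_{34})=-b(t_{34})$. Likewise
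$b(t_{13})+b(t_{24})\geq0$ and $b(t_{14})+b(t_{23})\geq0$. Now add
the three inequalities and use~\eqref{formula}.
\end{proof}

\begin{remark}\label{hypothesis}
In~\cite{lu} the two statements are made for non-negative $d$ and
$m_i$, assuming that no three of $m_1,\ldots,m_4$ add up to more than
$2d$. This assumption says that $m_i+k\geq0$ for $i=1,\ldots,4$, and
then also $3(d+k)=d+\sum_{i=1}^4(m_i+k)\geq0$. So in that case both
systems have non-negative degree and multiplicities, our $v$ agrees
on them with the virtual dimension of~\cite{lu}, and we recover the
original statements in full.
\end{remark}

\section{Variants of the formula}

The pairing used in Corollary~\ref{monotone} also leads to a
factorization, from which one reads off the cases of equality.

\begin{propo}\label{factor}
Let $\sigma=\sum_{i<j}(m_i-m_j)^2$. Then
\[
v(\cre(\ls))-v(\ls)=-\frac{k}{8}\,(k^2+\sigma-4).
\]
\end{propo}
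\begin{proof}
Apply the identity
\[
24\,(b(x)+b(y))=(x+y)\bigl((x+y)^2+3(x-y)^2-4\bigr)
\]
to the pairs $(t_{12},t_{34})$, $(t_{13},t_{24})$, $(t_{14},t_{23})$
and add. Each time $x+y=-k$. The three values of $(x-y)^2$ are
$(m_1+m_2-m_3-m_4)^2$ and its two analogues, and their sum is
$3\sum_{i=1}^4m_i^2-2\sum_{i<j}m_im_j=\sigma$.
\end{proof}

\begin{coro}\label{equality}
Suppose that $k<0$. Then $v(\cre(\ls))=v(\ls)$ if and only if, up to
the order of the multiplicities, $(d,m_1,\ldots,m_4)$ is one of
\[
(2m-1,m^4),\qquad (2m-1,m^3,m-1),\qquad (2m,m+1,m^3)
\]
for some integer $m$.
\end{coro}
\begin{proof}
Equality means $k^2+\sigma=4$, so $(k,\sigma)$ is $(-2,0)$ or
$(-1,3)$. We have $\sigma=0$ exactly when the four multiplicities
coincide, and $\sigma=3$ exactly when three of them coincide and the
fourth differs from them by $1$. The degree is then given by
$2d=k+\sum_{i=1}^4m_i$.
\end{proof}

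The proof of Proposition~\ref{main} works in $\p^n$ for every
$n\geq2$. Let $\ls=\ls_n(d,m_1,\ldots,m_r)$, with $r\geq n+1$, and
put
\[
B(x)=\frac{(x+1)\cdots(x+n)}{n!},\qquad
v(\ls)=B(d)-\sum_{i=1}^rB(m_i-1)-1.
\]
Now $\cre(\ls)$ is obtained by adding $k=(n-1)d-\sum_{i=1}^{n+1}m_i$
to the degree and to the first $n+1$ multiplicities. For
$I\subseteq\{1,\ldots,n+1\}$ let $t_I=\sum_{i\in I}m_i-(|I|-1)d$.

\begin{propo}\label{higher}
In $\p^n$ we have
\[
v(\cre(\ls))-v(\ls)=\sum_{2\leq|I|\leq n-1}(-1)^{|I|}B(t_I-|I|).
\]
\end{propo}
\begin{proof}
The $(n+1)$-st difference of $B$ with steps $d+1-m_i$ is zero. At
$x=d$ this gives $\sum_I(-1)^{|I|}B(t_I-|I|)=0$, where $I$ runs over
all subsets. The terms with $|I|\leq1$ add up to
$B(d)-\sum_{i=1}^{n+1}B(m_i-1)$. For $|I|\geq n$ the arguments of $B$
are $-n-1-(m_i+k-1)$ and $-n-1-(d+k)$. Since $B(-n-1-x)=(-1)^nB(x)$,
these terms add up to $\sum_{i=1}^{n+1}B(m_i+k-1)-B(d+k)$. The two
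groups together give $v(\ls)-v(\cre(\ls))$.
\end{proof}

For $n=2$ the sum is empty, which accounts for the invariance of the
virtual dimension in the plane. In general the summands are those
appearing in the linear virtual dimension of~\cite{bdp}, except that
there $t_I$ is replaced by $\max(t_I,0)$.

\section{Examples}

Both systems below are taken from~\cite[Section~7]{lu}. The first
illustrates Corollary~\ref{equality}, the second
Remark~\ref{hypothesis}.

\begin{example}
Transforming each time at four points of highest multiplicity, and
omitting the zero multiplicities, we get
\[
\ls_3(7,4^6)\longmapsto\ls_3(5,4^2,2^4)\longmapsto\ls_3(3,2^4)
\longmapsto\ls_3(1).
\]
Here $k=-2$ at each step, while $\sigma$ takes the values $0,16,0$.
By Proposition~\ref{factor} the virtual dimension grows by $0,4,0$,
and indeed its four values are $-1,-1,3,3$.
\end{example}

\begin{example}
The system $\ls=\ls_3(3,3^3,0)$ violates the assumption of~\cite{lu}.
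It has $v(\ls)=-11$ and $\sum b(t_{ij})=3b(3)=12$. Its transform is
$\ls_3(0,0^3,-3)$, for which~\eqref{virtual} gives $b(2)-b(-2)-1=1$,
in agreement with~\eqref{formula}. If the multiplicity $-3$ is
replaced by $0$, the virtual dimension becomes $0$. Thus, outside the
range considered in~\cite{lu}, negative multiplicities have to be
kept in~\eqref{virtual} for the formula to hold.
\end{example}

\end{document}
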